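# An exact solution for the Lagrangian Floer potential of hyperbolic orbifold spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every hyperbolic orbifold sphere $\mathbb P^1_{a,b,c}$, we express the full potential $W$ of the Seidel Lagrangian through the unique solution of an explicit system of at most six matrix equations. This computes $W$ in polynomial time, whereas the known algorithm lists exponentially many polygons. We also obtain explicit domains of convergence, and show that they are asymptotically optimal for $\mathbb P^1_{a,a,a}$.

## 1. Introduction

Let $2\le a\le b\le c$, write $(a_1,a_2,a_3)=(a,b,c)$, and put
$$\kappa=1-\tfrac1a-\tfrac1b-\tfrac1c .$$
The Landau–Ginzburg mirror $W(x,y,z)$ of $\mathbb P^1_{a,b,c}$ constructed in [CHL] counts polygons bounded by Seidel's immersed Lagrangian.

**Previous results.** For $\kappa\le0$, explicit formulas for $W$ are given in [CHL, CHKL]. Their modular and mock modular properties for $\kappa=0$ are established in [LZ, BRZ, BKR].

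For $\kappa>0$, Cho, Hong, Kim and Lau [CHKL] give an algorithm that generates the polygons one at a time. They also prove convergence for sufficiently small $x,y,z,q$, with no explicit domain. Amorim, Cho, Hong and Lau [ACHL] prove non-archimedean convergence with bulk deformations and identify the Jacobian ring with quantum cohomology; to compute $W$ they refer to the same algorithm. I know of no earlier formula or closed system of equations for any hyperbolic triple.

From now on $\kappa>0$.

### The equations

Put
$$t_1=\frac{q^{3a-1}x^a}{xyz},\qquad t_2=\frac{q^{3b-1}(-y)^b}{xyz},\qquad t_3=\frac{q^{3c-1}(-z)^c}{xyz},\qquad s_i=t_1t_i .$$
We use matrices indexed by $\{0,1,2,\dots\}$ with entries in $\mathbb Z[u^{\pm1}][[t_1,t_2,t_3]]$. Let $e_{jk}$ be the matrix units, and set
$$S=\sum_j e_{j+1,j},\qquad J=\sum_j u^{-j}e_{jj},\qquad \Lambda=\sum_j s_2^{\,j}e_{jj},\qquad \Pi=\sum_k e_{0k}.$$
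Write $S^*$ for the transpose of $S$. The unknowns are matrices $D_i,E_i$, and $T_i$ always denotes $D_iE_i$.

**Case I: $a\ge3$.** For $i\in\{1,2,3\}$, read modulo 3,
$$
\begin{aligned}
D_i&=e_{00}+u\,t_{i-1}\,S\,T_{i-1}^{\,a_{i-1}-3}D_{i-1}\,S^*,\\
E_i&=\Pi+t_{i+1}\,SJ\,T_{i+1}^{\,a_{i+1}-2}D_{i+1}\,J,\\
\Phi&=t_1(T_1^{a-1})_{00}+t_2(T_2^{b})_{00}+t_3(T_3^{c})_{00}.
\end{aligned}
$$

**Case II: $a=2$, $b\ge4$.** For $\{i,i'\}=\{2,3\}$,
$$
\begin{aligned}
D_i&=e_{00}+u\,s_{i'}\,S\,T_{i'}^{\,a_{i'}-4}D_{i'}\,S^*,\\
E_i&=e_{00}+\sum_{k\ge1}(e_{0k}+e_{k0})+s_i\,SJ\,T_i^{\,a_i-3}D_i\,JS^*,\\
\Phi&=t_1+t_2(T_2^{b})_{00}+t_3(T_3^{c})_{00}.
\end{aligned}
$$

**Case III: $a=2$, $b=3$.** Only $i=3$ occurs, and we omit it:
$$
\begin{aligned}
D&=e_{00}+e_{01}+e_{10}+s_3\,S^2\,T^{c-6}D\,S^{*2},\\
E&=e_{00}+us_2e_{11}+us_2^2e_{22}+\sum_{k\ge2}(us_2)^{\lceil k/2\rceil}(e_{1k}+e_{k1})
+u^2s_2^4s_3\,S^3\Lambda\,T^{c-5}D\,\Lambda S^{*3},\\
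\Phi&=t_1+t_2+t_3\operatorname{tr}(M\,T^{c-1}D),
\end{aligned}
$$
where $M=e_{00}+2us_2e_{11}+\sum_{k\ge2}(us_2)^{\lceil k/2\rceil}e_{k1}$.

We require each $D_i$ to have finitely many nonzero entries in each total degree in $t$, so that all products are defined. On the right-hand sides of the equations for $D_i$ and $E_i$, every term containing an unknown has a factor of positive degree. Hence each system has a unique solution, obtained by iteration. This defines $\Phi(t;u)$.

### Results

**Theorem A.** For every hyperbolic triple,
$$W=qxyz\,\bigl(\Phi(t_1,t_2,t_3;-1)-1\bigr).$$

The variable $u$ records the generation of a polygon in the algorithm of [CHKL].

**Theorem B.** Fix a hyperbolic triple. All terms of $W$ of degree at most $d$ in $x,y,z$ can be computed in time polynomial in $d$. The number of polygons contributing to them grows exponentially in $d$.

For $q\in\mathbb C^*$ and $\tau>0$, let $B_\tau$ be the polydisc
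$$\max\bigl(|q^3x|^a,\ |q^3y|^b,\ |q^3z|^c\bigr)<\bigl(\tau|q|^{-8}\bigr)^{1/\kappa}.$$
Let $\tau_*$ be the supremum of those $\tau$ for which the series $W$ converges absolutely on $B_\tau$.

**Theorem C.** The number $\tau_*$ is independent of $q$, and the following hold.

1. For every hyperbolic triple, $\tau_*\ge1/(2\mathrm ec)$.
2. If $a\ge3$, then $\tau_*\ge\bigl(\mathrm e(b+c-5)\bigr)^{-1/2}$.
3. If $a\ge3$ and $b\ge4$, then $\tau_*\le\bigl((b-3)(c-3)\bigr)^{-1/4}$. In particular, $W$ is not entire for any $q\ne0$.
4. For $a=b=c\to\infty$, we have $\tau_*\sim(2\mathrm ea)^{-1/2}$.

Parts 3 and 4 concern the signed series, after all cancellations between polygons. I do not prove an upper bound on $\tau_*$ when $a=2$ or $b=3$, and I do not treat bulk deformations.

The method adapts Baxter's corner transfer matrices [B], which were used numerically on hyperbolic lattices in [UKGN]. Describing a hyperbolic tiling by a recursive tree is also a classical idea, found for example in work of Cannon and of Margenstern. The key new point is Lemma 2: on each ray of a suitable tree, the state of a polygon is a single integer.

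## 2. Polygons and clusters

### 2.1. The definition of $W$

We recall the description in [CHKL, Proposition 3.5, Lemma 4.8, §5, Theorem 8.6]. Numbering follows the arXiv version.

Let $\Delta$ be the checkerboard tiling of $\mathbb H^2$ by triangles with angles $\pi/a_i$. A vertex of *type $i$* lies on $2a_i$ triangles. The orbifold group $G$ acts simply transitively on the triangles of each colour.

The lifted Seidel Lagrangian $L$ cuts each triangle into a *middle triangle* and three corner triangles, each of area 1. Its double points are the midpoints of the edges of $\Delta$. The corner triangles at a vertex $v$ form one region $R_v$. We name the colours so that the white middle triangles lie to the left of $L$.

A *polygon* is an embedded closed disc $U$ that is bounded by $L$, lies to the left of $L$ along its boundary, and has only convex corners. We use the following notation:

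- $P_i$ is the number of corners on edges opposite to a vertex of type $i$, and $|P|=P_1+P_2+P_3$.
- The generation $p$ is defined by requiring that $\partial U$ consist of $6p+3|P|$ arcs between consecutive double points.
- $\eta$ is the order of the stabilizer of $U$ in $G$.

Summing over $G$-orbits of polygons,
$$W=\sum_{[U]}(-1)^{p+P_2+P_3}\,\frac{2p+|P|}{\eta}\,q^{\operatorname{Area}U}x^{P_1}y^{P_2}z^{P_3}.\tag{1}$$
A single white middle triangle contributes $-qxyz$.

### 2.2. Clusters

Call a set $K$ of vertices of $\Delta$ *closed* if no black triangle has exactly two vertices in $K$. A *cluster* is a finite, nonempty, connected, closed set. A face is *full* if all its vertices lie in $K$.

Let $n_i$ be the number of vertices of type $i$ in $K$, let $n=|K|$, and let $f$ be the number of full black triangles.

**Lemma 1.** Sending a polygon to the set of vertices of $\Delta$ inside it gives a bijection from polygons other than middle triangles to clusters. Moreover,
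$$p=n-1-f,\qquad P_i=a_in_i-n+1,\qquad \operatorname{Area}U=8(n-1)+3|P|.\tag{2}$$

*Proof.* At the midpoint of an edge $vw$, the four adjacent regions are, in cyclic order, a white middle triangle, $R_v$, a black middle triangle, and $R_w$. The orientation and convexity conditions say that $U$ contains one of the following: none of them; only the white one; the white one and exactly one of $R_v,R_w$; or all four.

Consider a connected finite union of regions that satisfies this local condition and is not a middle triangle. Its vertex set $K$ is a cluster. The union equals the set $U(K)$ consisting of:

- the regions $R_v$ for $v\in K$;
- the middles of the white triangles that have a vertex in $K$;
- the middles of the full black triangles.

Conversely, for any cluster $K$, the set $U(K)$ satisfies the local condition. It is a connected compact surface which deformation retracts, triangle by triangle, onto the subcomplex spanned by $K$. We must show that it is a disc.

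Let $f'$ be the number of full white triangles, and put $p'=f-f'$. The subcomplex has $3f$ edges, so its Euler characteristic is $\chi=n-2f+f'$. For each pair of types, exactly $p'$ white triangles have just their vertices of those two types in $K$. Also, $P_i$ counts the white triangles whose only vertex in $K$ has type $i$. Counting white triangles at the type $i$ vertices of $K$ gives
$$a_in_i=f'+2p'+P_i=n-\chi+P_i.\tag{3}$$

Suppose $U(K)$ has a hole. Filling it preserves the local condition, increases $\chi$ by one, and creates no corner. If this adds $m_i$ vertices of type $i$, and $m$ in total, then (3) gives $a_im_i\le m-1$. Hence $m\ge1$ and $m\le(m-1)(1-\kappa)$, which is impossible. So $U(K)$ is a disc and $\chi=1$.

Its boundary has $3p'+2|P|$ arcs in white triangles and $\sum_i(a_in_i-f)=3p'+|P|$ arcs in black triangles. Thus $p=p'=n-1-f$. Its area is $2\sum_i a_in_i+f+f'+3p+|P|$, which equals $8(n-1)+3|P|$. ∎

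Write $t^K=t_1^{n_1}t_2^{n_2}t_3^{n_3}$. By (1) and (2), Theorem A follows from the identity
$$\Phi(t;u)=\sum_{[K]}\frac{2p+|P|}{\eta}\,u^p\,t^K,\tag{4}$$
which we prove in §4. We also record two consequences of (2):
$$p+P_i=a_in_i-f,\qquad\qquad \sum_i\frac{P_i}{a_i}=1+\kappa(n-1).\tag{5}$$
Thus $p+P_i$ counts the non-full black triangles whose type $i$ vertex is in $K$.

### 2.3. The tiling $\Gamma$

In Case I put $\Gamma=\Delta$.

If $a=2$, erase the type 1 vertices and their edges. This leaves a tiling by quadrilaterals, which we call squares. Each square contains two black triangles, based on two opposite sides. Call these its *black sides*.

Let $K$ be a cluster other than a single type 1 vertex. By closedness and connectedness, the centre of a square lies in $K$ exactly when both ends of one of its black sides do. So these clusters correspond bijectively to the finite, nonempty, connected vertex sets of the square tiling such that

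> no square has exactly three vertices in the set.

Each type 1 vertex of $K$ lies on a full black triangle, which is adjacent to both white triangles at that vertex. Hence $P_1=0$. If there are $f_\square$ full squares, then $f=n_1+f_\square$, and (2) gives
$$n_1=n_2+n_3-1,\qquad p=n_2+n_3-1-f_\square.\tag{6}$$

In Case II, let $\Gamma$ be this square tiling.

In Case III, let $\Gamma$ be the regular triangulation of degree $c$ on the type 3 vertices. Its faces correspond to the type 2 vertices, and its edges to the squares. Call a face *marked* if its centre lies in $K$. The rule becomes:

> among the two ends and the two adjacent faces of an edge, the number that are in $K$ or marked is never exactly three.

Call an edge of $\Gamma$ a *bond* if both its ends are in $K$ and, in Case III, both adjacent faces are marked. Suppose $K$ obeys the local rule and contains a vertex of $\Gamma$. Then $K$ is connected exactly when its vertices in $\Gamma$ are connected by bonds and, in Case III, every marked face has a vertex in $K$.

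## 3. A spanning tree

### 3.1. Construction

Put $h=3,4,6$ in Cases I, II, III respectively. We define a plane tree with root $o$, in which every other vertex is a *D-vertex* or an *E-vertex*.

The children of a non-root vertex of type $i$ have kinds $D,E,D,\dots,E,D$ from left to right. The number of E-children is $a_i-h$ for a D-vertex and $a_i-h+1$ for an E-vertex. A root of type $i$ has $a_i$ children of each kind, alternating cyclically. The types of the children are as follows.

| Case | Parent | D-children | E-children |
|---|---|---|---|
| I | $i$ | $i-1$ | $i+1$ |
| II | $i$ | $i'$ | $i$ |
| III | 3 | 3 | 3 |

Embed the tree properly in the plane. Let $w$ be an E-vertex with parent $v$. It determines four descending rays:

- $\alpha_0=v$, $\alpha_1$ is the left sibling of $w$, and $\alpha$ continues by last children.
- $\alpha'_0=v$, $\alpha'_1$ is the right sibling of $w$, and $\alpha'$ continues by first children.
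- $\beta_0=w$, and $\beta$ continues by first children.
- $\beta'_0=w$, and $\beta'$ continues by last children.

The *collar* of $w$ is the union of the closed region between $\alpha$ and $\beta$ and the closed region between $\beta'$ and $\alpha'$. Its *apex* is $v$. The collars cover the plane and have disjoint interiors. Erase the edge $vw$ and tile the collar as follows.

**I.** Use the triangles formed by three consecutive terms of
$$g=(\alpha_0,\beta_0,\alpha_1,\beta_1,\dots)\quad\text{or}\quad g'=(\alpha'_0,\beta'_0,\alpha'_1,\beta'_1,\dots).$$

**II.** Use the square $v\alpha_1w\alpha'_1$, the squares $\alpha_{r+1}\alpha_{r+2}\beta_{r+1}\beta_r$ for $r\ge0$, and their primed versions.

**III.** Use the triangles formed by three consecutive terms of
$$g=(v,\alpha'_1,\alpha_1,\beta_0,\alpha_2,\beta_1,\dots)\quad\text{or}\quad g'=(v,\alpha_1,\alpha'_1,\beta'_0,\alpha'_2,\beta'_1,\dots).$$
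The first two triangles are common to both sequences.

The sequences $g,g'$ are indexed from 0.

A vertex with $k$ E-children lies on the following number of faces.

| Case | D-vertex | E-vertex | Root |
|---|---|---|---|
| I | $6+2k$ | $4+2k$ | $2k$ |
| II | $4+k$ | $3+k$ | $k$ |
| III | $6+k$ | $5+k$ | $k$ |

These are the vertex degrees of $\Gamma$, and the types around each face are also those of $\Gamma$. Give each face the hyperbolic metric of a face of $\Gamma$. The result is a complete simply connected hyperbolic surface, so the tiling is $\Gamma$.

In Case I, all the triangles $vw\alpha_1$ have the same cyclic order of types. After a reflection we may assume that they are black. The black triangles of a collar then form two chains,
$$\alpha_r\beta_r\alpha_{r+1}\qquad\text{and}\qquad\beta'_r\alpha'_{r+1}\beta'_{r+1}\qquad(r\ge0).$$

### 3.2. Patterns

Write $\alpha_{\le m}=\{\alpha_0,\dots,\alpha_m\}$, and similarly for the other sequences. A *pattern* in a collar is one of the following vertex sets, where $m,j,k\ge0$.

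| Case | Thin patterns | Thick patterns |
|---|---|---|
| I | $\alpha'_{\le m}$ | $\alpha_{\le j+1}\cup\beta_{\le j}\cup\beta'_{\le k}\cup\alpha'_{\le k}$ |
| II | $\alpha_{\le m}$ or $\alpha'_{\le m}$ | $\alpha_{\le j+1}\cup\beta_{\le j}\cup\beta'_{\le k}\cup\alpha'_{\le k+1}$ |
| III | $\alpha_{\le m}$, $\alpha'_{\le m}$, or $\{v,\alpha_1,\alpha'_1\}$ | $g_{\le j+3}\cup g'_{\le k+3}$ |

In Case III a pattern also includes marks. Every face of the collar with at least two vertices in the set is marked. For $\alpha_{\le m}$, the face of the collar on the edge $\alpha_m\alpha_{m+1}$ may optionally be marked, and likewise for $\alpha'_{\le m}$. No other face is marked.

**Lemma 2.** A finite set $K$ of vertices of $\Gamma$ containing $o$, with marks in Case III, corresponds to a cluster if and only if both conditions below hold.

1. Its restriction to each collar is empty or a pattern.
2. In Case III, if $v\in K$ has a D-child $d\notin K$, then the two faces on the edge $vd$ are not both marked.

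*Proof.* Suppose 1 and 2 hold. Every vertex of a pattern is connected to the apex by bonds. Every non-root vertex lies in a collar whose apex is a proper ancestor. Hence $K$ is connected, and it contains the parent of each of its non-root vertices.

In Cases I and II, each pattern obeys the local rule on all faces of its collar. In Case III, an edge with both ends in $K$ has both faces marked. An edge with exactly one end in $K$ has at most one marked face: this follows from the list of patterns for an edge interior to a collar, and from condition 2 otherwise. So $K$ is a cluster.

Conversely, let $K$ be a cluster. Condition 2 is part of the local rule. Take a collar with apex $v\in K$, and let $C$ be the set of vertices reachable from $v$ by bonds *within this collar*. We claim that $C$ is the vertex set of a pattern, and that all collar edges between vertices of $C$ are bonds.

*Case I.* Suppose $w\notin K$. Then $\alpha_1\notin K$. Take $m$ maximal with $\alpha'_{\le m}\subset K$. The primed black triangles show inductively that $\beta'_r\notin K$ for $r\le m$. Hence $C=\alpha'_{\le m}$.

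Suppose instead that $w\in K$. Then $\alpha_1\in K$. In each chain of black triangles, take the maximal initial run of full triangles. The next triangle has its first vertex in $K$, so neither of its other vertices is in $K$. Hence $C$ is thick.

*Case II.* If the first square is full, take the maximal initial run of full squares in each of the two ladders. The two new vertices of the next square are both outside $K$. Hence $C$ is thick.

If the first square is not full, we may assume by symmetry that $\alpha'_1\notin K$. Take $m$ maximal with $\alpha_{\le m}\subset K$. The local rule gives inductively $\beta_r\notin K$ for $r<m$. Hence $C=\alpha_{\le m}$.

*Case III.* The local rule has two consequences:

- (i) If two edges of a triangle are bonds, so is the third.
- (ii) If the outer two of three consecutive edges at a vertex are bonds, so is the middle one.

Suppose $v\alpha'_1$ is not a bond, and let $\alpha_{\le m}$ be the maximal initial path of bonds on $\alpha$. If some edge $g_rg_{r+1}$ with $r\le2m$ were a bond, then (i) and (ii) would make all earlier such edges bonds, including $g_0g_1=v\alpha'_1$. Hence $C=\alpha_{\le m}$. The case where $v\alpha_1$ is not a bond is symmetric.

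If both are bonds, take $r\ge2$ maximal such that all edges among $g_{\le r}$ are bonds. By (i), neither $g_{r-1}g_{r+1}$ nor $g_rg_{r+1}$ is a bond. By (ii), $g_rg_{r+2}$ is not a bond. Define $r'$ in the same way for $g'$. Then $C=g_{\le r}\cup g'_{\le r'}$, and $r=2$ exactly when $r'=2$. This proves the claim.

Now define $K^\circ$ recursively, starting from $o$. If $v\in K^\circ$, include a D-child of $v$ when it is joined to $v$ by a bond. Include an E-child $w$ when it belongs to the set $C$ of its own collar.

By the claim, $C$ meets each of the four rays in its maximal initial path of bonds if the ray starts in $C$, and misses the ray otherwise. So $K^\circ$ meets a collar in $C$ if the apex lies in $K^\circ$, and misses the collar otherwise. Every edge lies in a collar, so no bond leaves $K^\circ$. By connectedness, $K^\circ$ is the whole vertex set of $K$ in $\Gamma$.

It remains to check the marks in Case III. A face with at least two vertices in $K$ contains a bond, so it is marked. A face with no vertex in $K$ is unmarked by connectedness. A face with exactly one vertex in $K$ cannot be marked if it shares an edge at that vertex with a marked face. This excludes every such face except the optional one. ∎

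## 4. Proof of Theorem A

**Weights.** Let the root have type $i$. By (2) and (6), the weight $u^pt^K$ of a cluster containing $o$ is $t_i$ times a product of local factors:

- **I:** $ut_l$ for each non-root vertex of type $l$, and $u^{-1}$ for each full black triangle.
- **II:** $us_l$ for each non-root vertex of $\Gamma$ of type $l$, and $u^{-1}$ for each full square.
- **III:** $us_3$ for each non-root vertex of $\Gamma$, $us_2$ for each marked face, and $u^{-1}$ for each bond.

**Indices.** Consider a descending ray that starts in $K$ and runs along the boundary of a specified collar. Suppose it has $m$ edges in $K$. Its *index* is $m$ in Cases I and II. In Case III its index is $2m+\epsilon$, where $\epsilon=1$ if the face of that collar on the first missing edge is marked, and $\epsilon=0$ otherwise.

**The matrices.** Let $v\in K$ have type $i$. We define $D_i$ and $E_i$ by summing weights of choices allowed by Lemma 2.

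For a D-child $d$ of $v$, consider the two rays that begin $v,d$ and continue by first children and by last children. Each is paired with the collar on its outer side. Let $(D_i)_{jk}$ be the total weight of the choices for the edge $vd$, for $d$ and its descendants, and for the collars with apex among these vertices, given that the two rays have indices $j,k$. In Case III the parities of $j,k$ prescribe the marks of two outside faces, whose weights are not included.

For an E-child $w$ of $v$, let $(E_i)_{jk}$ be the total weight of the choices for the interior of its collar, for $w$ and its descendants, and for the collars with apex among these vertices, given that $\alpha,\alpha'$ have indices $j,k$. Vertices and edges on $\alpha,\alpha'$ are not included in this weight.

An index $j$ forces $\lfloor j/2\rfloor$ vertices, so
$$(D_i)_{jk}\ \text{has order at least}\ \lfloor\max(j,k)/2\rfloor\ \text{in } t.\tag{7}$$
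In particular, $D_i$ has the required finiteness property.

By Lemma 2, the choices for adjacent siblings interact only through the index of their common ray. So the children of a non-root vertex of type $l$ with $r$ E-children contribute
$$D_lE_lD_l\cdots E_lD_l=T_l^{\,r}D_l.$$

**The equation for $D$.** If $d\notin K$, the contribution is $e_{00}$ in Cases I and II. In Case III it is $e_{00}+e_{01}+e_{10}$, by condition 2 of Lemma 2.

If $d\in K$ has type $l$, its children contribute $T_l^{a_l-h}D_l$. Prepending the edge $vd$ raises both indices by 1 in Cases I and II, and by 2 in Case III. The additional weight is $ut_l$, $us_l$, or $us_3\cdot u^{-1}$, respectively. This gives the stated equations for $D$.

**The equation for $E$.** In Case I the thin patterns contribute $\Pi$. In Case II they contribute $e_{00}+\sum_{k\ge1}(e_{0k}+e_{k0})$. In Case III:

- $\{v\}$, without or with its optional mark, contributes $e_{00}+us_2e_{11}$.
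- A nontrivial path on $\alpha$ of index $k\ge2$ has $\lceil k/2\rceil$ marked faces and gives $\alpha'$ index 1. It contributes $(us_2)^{\lceil k/2\rceil}e_{k1}$. Paths on $\alpha'$ contribute the transposes.
- The triangle has two marked faces and one interior bond. It contributes $us_2^2e_{22}$.

In a thick pattern with parameters $j,k$, the rays $\beta,\beta'$ have indices $j,k$. If $w$ has type $l$, its children contribute $(T_l^{a_l-h+1}D_l)_{jk}$. The remaining data are:

| Case | Indices of $\alpha,\alpha'$ | Contents of the collar | Weight, including $w$ |
|---|---|---|---|
| I | $j+1,\ k$ | $j+k+1$ full black triangles | $t_lu^{-j-k}$ |
| II | $j+1,\ k+1$ | $j+k+1$ full squares | $s_lu^{-j-k}$ |
| III | $j+3,\ k+3$ | $j+k+4$ marks, $j+k+3$ interior bonds | $u^2s_3s_2^{j+k+4}$ |

This gives the stated equations for $E$. By uniqueness, these combinatorial matrices are the solution defined in §1.

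**The formula for $\Phi$.** The group $G$ acts simply transitively on the triangles of each colour. So summing over orbits $[K]$ with weight $1/\eta$, and over triangles of one colour in a prescribed position relative to $K$, is the same as summing over all $K$ with one fixed triangle in that position.

The clusters containing a root of type $i$ have total weight $t_i\operatorname{tr}T_i^{a_i}$. A condition on a triangle at the root changes one factor in this trace.

In Cases I and II we have $e_{00}D_i=D_ie_{00}=e_{00}$. A fixed black triangle at $o$ is non-full exactly when the corresponding D-child is absent. This replaces one factor $D_i$ by $e_{00}D_i$. By (5),
$$\sum_{[K]}\frac{p+P_i}{\eta}\,u^pt^K=t_i(T_i^{a_i})_{00}\qquad(i=2,3).$$

In Case I, the white triangle $ow\alpha'_1$ meets $K$ only in $o$ exactly when the pattern in its collar is $\{o\}$. Hence
$$\sum_{[K]}\frac{P_1}{\eta}\,u^pt^K=t_1\operatorname{tr}(D_1e_{00}T_1^{a-1})=t_1(T_1^{a-1})_{00}.$$
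If $a=2$, this sum is $t_1$, since only a single type 1 vertex has $P_1\ne0$. As $2p+|P|=P_1+(p+P_2)+(p+P_3)$, identity (4) follows in Cases I and II.

In Case III, the clusters with no type 3 vertex are single vertices, and contribute $t_1+t_2$. For any other cluster, (5) shows that $2p+|P|$ is the sum of three numbers:

- the number of pairs consisting of a vertex of $K$ and an unmarked face at it;
- twice the number of marked faces with exactly one vertex in $K$;
- the number of marked faces with exactly two vertices in $K$.

Take the fixed vertex and face to be $o$ and $o\alpha_1\alpha'_1$. A face of the third kind has exactly one rooting with $o,\alpha_1\in K$ and $\alpha'_1\notin K$. The three counts therefore replace one factor $E$ by the three summands of $M$, respectively. This proves (4) and Theorem A. ∎

## 5. Proof of Theorem B

We use the standard bound that a graph of maximum degree $\delta$ has at most $(\mathrm e\delta)^n$ connected $n$-vertex sets containing a given vertex. Since $\Delta$ has maximum degree $2c$ and $2p+|P|=O(n)$, identity (4) gives
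$$\sum_{n_1+n_2+n_3=n}[t_1^{n_1}t_2^{n_2}t_3^{n_3}]\,\Phi(t;1)=O\bigl(n(2\mathrm ec)^n\bigr).\tag{8}$$

**Computation.** By (5), it suffices to compute $\Phi(t;-1)$ through degree $N=\lceil1+d/\kappa\rceil$. In the equations and in $\Phi$, the matrices $E$ and $M$ occur only between two factors $D$. Here we use cyclicity of the trace, and $D_ie_{00}=e_{00}$ in Cases I and II. So by (7) we may truncate all matrices to size $2N+2$.

Then $N+1$ iterations suffice. Each uses $O(N^3)$ products of polynomials in three variables of degree at most $N$. Even naive multiplication needs only $O(N^{10})$ integer operations in total. By (8), we may perform them modulo an integer with $O(N)$ bits.

**The number of polygons.** We use the construction of [CHKL, §7], which enlarges any polygon across any one of its sides. It implies that if a vertex $v$ is adjacent to a cluster $K$, then some cluster contains $K\cup\{v\}$.

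The smallest closed set containing $K\cup\{v\}$ is therefore a cluster. It is obtained by repeatedly adding the third vertex of a black triangle, and such a step does not increase $n-f$. So its generation is at most $p(K)+1$. By induction, the clusters that contain $o$ and have $p\le r$ cover the ball of radius $r$ about $o$.

Suppose $n\ge2$. Every vertex of $K$ with a neighbour outside $K$ lies on one of the $3p$ white triangles having exactly two vertices in $K$. Thus $|P|\le6cp$, and (5) gives $n=O(p)$.

Balls in $\Delta$ grow exponentially. Each of our clusters has $O(r)$ vertices, and each orbit contains $O(r)$ of them. So there are exponentially many orbits with $O(r)$ corners. An exponential upper bound follows from (5) and the bound on connected sets. ∎

## 6. Proof of Theorem C

By (2) and (5), the exponents $(P_i)$ determine $(n_i)$. On the distinguished boundary of $B_\tau$ we have $|t_1|=|t_2|=|t_3|=\tau$. Hence $\tau_*$ is the supremum of those $\tau$ for which $\Phi(t;-1)$ converges absolutely at $(\tau,\tau,\tau)$. It is independent of $q$, and (8) gives part 1.

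### Part 2

In Case I, use $S^*S=1$, $S^*\Pi=0$ and $e_{00}S=0$ to eliminate $E_i$:
$$T_i=\Pi+u\,t_{i-1}t_{i+1}\,S\,T_{i-1}^{\,a_{i-1}-3}D_{i-1}J\,T_{i+1}^{\,a_{i+1}-2}D_{i+1}J.\tag{9}$$
Iterate (9) and the equations for $D_i$ from zero, with $u=1$. The iterates have nonnegative coefficients and converge coefficientwise to the solution.

Let $\|\cdot\|$ be the operator norm on $\ell^1$, which is the supremum of the absolute column sums. Put
$$\nu=b+c-5\ge2,\qquad\theta=1+1/\nu,\qquad t_1=t_2=t_3=\tau=(\mathrm e\nu)^{-1/2}.$$
The bounds $\|D_i\|\le1$ and $\|T_i\|\le\theta$ are preserved by the iteration. Indeed, the next $T_i$ has norm at most $1+\tau^2\theta^\nu\le\theta$. The two summands of the next $D_i$ occupy different columns, so its norm is at most $\max(1,\tau\theta^{c-3})$. Since $c-3\le\nu-1$,
$$\tau^2\theta^{2(c-3)}\le \mathrm e^{1-2/\nu}/\nu\le1.$$
By Fatou's lemma, $\Phi(\tau,\tau,\tau;1)\le3\tau\theta^c$. By (4), $\Phi(t;1)$ majorizes $\Phi(t;-1)$. This proves part 2.

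### Part 3

We compute a family of coefficients in which no cancellation occurs. Put
$$\phi_r(\xi)=\sum_{0\le k\le(r-2)/2}\binom{r-2-k}{k}\xi^k.$$
This polynomial counts, by size, the subsets of $r-3$ slots in a row that contain no two adjacent slots.

**Proposition 3.** Let $a\ge3$, $i,j\ge1$ and $m=i+j-1$. Then
$$[t_1^mt_2^it_3^j]\,\Phi=u^m\,\frac{(a-4)m+bi+cj}{ij}\;[\xi^{j-1}]\phi_b(\xi)^i\;[\xi^{i-1}]\phi_c(\xi)^j.$$

*Proof.* Consider a contributing cluster. The number of white triangles whose type 1 vertex and at least one other vertex lie in $K$ is $f'+2p=n-1=2m$. Each of the $m$ type 1 vertices lies on at least two of them. Since $a\ge3$, it lies on exactly two only when it lies on exactly one full black triangle. Hence this holds at every type 1 vertex, so $f=p=m$ and $f'=0$.

Root $K$ at a type 1 vertex. As $f'=0$, the only possible thick pattern is $\{v,\alpha_1,w\}$. By Lemma 2, the children in $K$ of any vertex come in adjacent pairs $(D,E)$, with no two consecutive pairs present. The first pair is forbidden at an E-vertex. All such choices are allowed. So a non-root vertex of type $l$ has $a_l-3$ available slots. In our clusters, the non-root type 1 vertices use none of them.

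Put $X=t_1t_2$ and $Y=t_1t_3$. The generating series $\rho,\psi$ of the branches at vertices of types 2 and 3 satisfy
$$\rho=X\phi_b(\psi),\qquad\psi=Y\phi_c(\rho).$$
Fixing the full black triangle at the root gives $\sum_{[K]}m/\eta=[X^iY^j]\rho\psi$. By the Lagrange–Good inversion formula [G], this equals
$$\Bigl(1-\frac{(i-1)(j-1)}{ij}\Bigr)[\xi^{j-1}]\phi_b^i\,[\xi^{i-1}]\phi_c^j .$$
The first factor is $m/(ij)$, and (2) gives $2p+|P|=(a-4)m+bi+cj$. ∎

Take $i=j$ and $u=-1$. The coefficient has absolute value at least $i^{-2}\bigl((b-3)(c-3)\bigr)^{i-1}$, and its monomial has degree $4i-1$. This proves part 3.

### Part 4

The lower bound follows from part 2. For the upper bound, let $a=b=c$, $u=-1$ and $t_i=t$. By uniqueness the matrices do not depend on $i$, and
$$D=e_{00}-tST^{a-3}DS^*,\qquad T=\Pi-t^2R,\qquad R:=ST^{a-3}DJ\,T^{a-2}DJ.\tag{10}$$
The series $H(t)=\Phi(t,t,t;-1)/t=(T^{a-1})_{00}+2(T^a)_{00}$ has radius of convergence at least $\tau_*$.

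For a bounded operator $X$ on $\ell^1$, put $\langle X\rangle=\sum_jX_{j0}$. The operator $\Pi$ is a rank one idempotent, and $\Pi X\Pi=\langle X\rangle\Pi$. Therefore $\Pi+X/a$ has a simple eigenvalue $1+\langle X\rangle/a+O(a^{-2})$ with spectral projection $\Pi+O(1/a)$, and its complementary part has norm $O(1/a)$. So for fixed $k$, uniformly for bounded $X$,
$$(\Pi+X/a)^{a-k}\longrightarrow \mathrm e^{\langle X\rangle}\Pi.\tag{11}$$

We now parametrize solutions of (10) by $\sigma$ in the unit disc. Consider the bounded domain, in an affine Banach space,
$$\Omega=\{(D,Y):\ \|D-e_{00}\|<\delta,\ \ \|Y-e_{10}\|<1,\ \ \langle Y\rangle=1\}.$$
Put $T=\Pi+\sigma^2Y/a$ and define $R$ as in (10). By (11), uniformly on $\Omega$ and in $\sigma$,
$$R=\mathrm e^{2\sigma^2}\bigl(e_{10}+O(\|D-e_{00}\|)+o(1)\bigr).$$
For small fixed $\delta$ and large $a$, set $t=\sqrt{-1}\,\sigma\,(a\langle R\rangle)^{-1/2}$, using the branch of $\langle R\rangle^{1/2}$ near $\mathrm e^{\sigma^2}$. The holomorphic map
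$$(D,Y)\longmapsto\bigl(e_{00}-tST^{a-3}DS^*,\ \ R/\langle R\rangle\bigr)$$
sends $\Omega$ into a subset of $\Omega$ at positive distance from its boundary. By the Earle–Hamilton theorem [EH], its iterates converge to a unique fixed point. By Vitali's theorem, the fixed point is holomorphic in $\sigma$. It solves (10).

Let $t_a(\sigma)$ and $h_a(\sigma)$ be the values of $t$ and of $(T^{a-1})_{00}+2(T^a)_{00}$ at the fixed point. There $D=e_{00}+O(a^{-1/2})$, so uniformly on the unit disc,
$$\sqrt a\,t_a(\sigma)\to\sqrt{-1}\,\sigma \mathrm e^{-\sigma^2},\qquad h_a(\sigma)\to3\mathrm e^{\sigma^2}.$$
Since $t_a(0)=0$, uniqueness of power series solutions gives $h_a=H\circ t_a$ near $\sigma=0$.

On $[0,2^{-1/2}]$, the function $\sigma\mathrm e^{-\sigma^2}$ increases to $(2\mathrm e)^{-1/2}$, and it has a critical point at the right endpoint. Suppose that $\sqrt a\,\tau_*\ge(2\mathrm e)^{-1/2}+\varepsilon$ for some $\varepsilon>0$ and infinitely many $a$. For large such $a$, the identity $h_a=H\circ t_a$ then holds on a fixed connected neighbourhood of this segment.

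By Hurwitz's theorem, $t_a'$ has a zero $\sigma_a\to2^{-1/2}$. The chain rule gives $h_a'(\sigma_a)=0$. But $h_a'(\sigma_a)\to3\sqrt{2\mathrm e}\ne0$. This contradiction proves part 4. ∎

## 7. Comparison with the known expansions

For $(4,4,4)$, iterating the equations gives
$$\Phi(t,t,t;u)=3t+8ut^3+18u^2t^5+13u^2t^6+O(t^7).$$
This agrees with the terms of generation at most two in [CHKL, Example 8.7]. For $(3,4,5)$, Proposition 3 reproduces the coefficients $8,\ 6,\ -11,\ -19,\ 36$ of $xy^2z^3$, $x^2z^6$, $x^2y^4z$, $x^4z^7$, $x^4y^4z^2$ in [CHKL, Example 8.8].

Some other entries of those tables, as printed in the arXiv version, need correction. For example, Proposition 3 with $i=j=2$ shows that the coefficient of $q^{78}x^6y^2z^2$ for $(4,4,4)$ is $-16$, not $-32$. It comes from a single cluster, a chain of three black triangles.
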